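\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ad}{\mathbf A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fv}{\mathfrak v}
\newcommand{\Nm}{\mathrm N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
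\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}

\title{Counting quadratic points on non-split quadrics by Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balestrieri, Destagnol, Lyczak, Park and Rome proved the Manin--Peyre conjecture for the symmetric squares of the quadric surfaces $x^2-dy^2=zw$. We give a short proof of their theorem. Poisson summation handles every quadratic field whose discriminant is not close to the largest possible, and an elementary upper bound handles the others. The proof does not use class groups, units, successive minima, subconvexity or the large sieve. It applies to every adelic height, and for the standard height it reduces the error term from $O(B(\log B)^{3/4})$ to $O(B\log\log B)$.
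\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quadratic point on a variety $X/\Q$ and its conjugate together define a rational point of $\Sym^2X$. If $X$ is a del Pezzo surface, then $\Sym^2X$ has the weak Fano crepant resolution $\Hilb^2X$. The conjecture of Manin \cite{FMT} and Peyre \cite{Peyre} therefore predicts how many such points have bounded height, once a thin set is removed.

The case $X=\PP^2$ goes back to Schmidt \cite{Schmidt}, who counted the points over each quadratic field and added up the results. Le Rudulier \cite{LR} compared his formula with the conjecture and treated $\PP^1\times\PP^1$. An analogue of Schmidt's theorem for integral points was recently proved by Dietmann--Shankar--Widmer \cite{DSW}. The subject of this paper is the theorem of Balestrieri--Destagnol--Lyczak--Park--Rome \cite{BDLPR} on non-split quadrics.

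\subsection{Main result}

Fix a squarefree integer $d\neq1$ and put
\[
X=\{x^2-dy^2=zw\}\subseteq\PP^3_\Q,\qquad V=\Hilb^2X,\qquad L=\Q(\sqrt d).
\]
An adelic metric on $\omega_X^{-1}$ gives an absolute height $H$ on $X(\overline\Q)$ and the anticanonical height $H(P)H(P')$ of a point $[P,P']\in\Sym^2X(\Q)$. For $\mathcal A\subseteq\Sym^2X(\Q)$, let $N(\mathcal A,B)$ be the number of its points of height at most $B$.

Let $\calZ\subseteq\Sym^2X(\Q)$ consist of the pairs of $\Q$-points and the conjugate pairs of $L$-points, and let $\calU$ be its complement. The set $\calZ$ is thin, since it comes from the rational points of the double covers $X\times X$ and $\Res_{L/\Q}X_L$ of $\Sym^2X$. We write $\tau$ for Peyre's Tamagawa number.

\begin{theorem}\label{thm:main}
For every adelic metric on $\omega_X^{-1}$, the following hold as $B\to\infty$.
\begin{enumerate}
\item[(a)] We have
\[
N(\calU,B)\sim c_VB\log B,
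\]
where $c_V=\frac18\tau(V)$ is Peyre's constant for $V$. If the metric is Lipschitz in the sense of Definition~\ref{def:kappa}, as the standard metric is, then the error is $O(B\log\log B)$.
\item[(b)] We have
\[
N(\calZ,B)\sim c_\calZ B\log B,\qquad c_\calZ=\tfrac18\bigl(\tau(X)^2+\tau(X_L)\bigr)>0.
\]
\end{enumerate}
\end{theorem}

This contains \cite[Thm.\ 1.3]{BDLPR}, which gives the two asymptotic formulae for an infinite family of heights. It also contains \cite[Thm.\ 9.1]{BDLPR}, which gives the error term $O(B(\log B)^{3/4})$ for the standard height.

\subsection{Relation to earlier work}

We follow Schmidt in counting one field at a time, and we follow \cite{BDLPR} in viewing the points of $X$ over $\Q(\sqrt D)$ as points of $\PP^1$ over $M=L(\sqrt D)$. Only fields with $|D|\ll B^{1/2}$ contribute.

In \cite{BDLPR}, a single asymptotic formula is summed over this whole range. Its proof builds on work of Schmidt and Widmer \cite{Widmer}. It dissects a fundamental domain for the units of $M$, develops successive minima for $\calO_L$-lattices, and sums the first minima over the pieces and over the class group. It also uses Weyl-strength subconvexity and the Brauer--Siegel theorem. The summation over $D$ uses the quadratic large sieve.

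None of these steps is needed here. Each dyadic range of $D$ contributes about $B$ points to a total of about $B\log B$. So an upper bound is enough in the last $O(\log\log B)$ ranges, and in the other ranges we can afford to lose any fixed power of $\log B$. With this much room, it suffices to apply Poisson summation on the additive group of $M$ and to bound each non-zero frequency by its absolute value.

Applying Poisson summation to the height zeta function of a vector group is the method of Chambert-Loir--Tschinkel \cite{CLT}. For $\PP^1$ it amounts to the Fourier expansion of the Eisenstein series of \cite{FMT}; what we add is the uniformity in $M$. The character sum argument in \S\ref{s:sum} is of the kind used by Schmidt and Le Rudulier. The idea of using the $\calO_L$-module structure of ideals of $M$, which underlies \S\ref{s:lattices}, is taken from \cite{BDLPR}.

We do not reprove the summation formula for the Tamagawa numbers of a general weak Fano variety \cite[Thm.\ 1.2]{BDLPR}. We need only the case of the quadric, which we prove directly. We also mention the recent theorem of Takloo-Bighash--Tanimoto--Tschinkel \cite[Thm.\ 1]{TTT} on compactifications of homogeneous spaces. It concerns connected stabilisers and counts all rational points of the open orbit. For $\Res_{L/\Q}\mathrm{SL}_2$ acting on $V$, the generic stabiliser is disconnected and the dense set $\calZ$ has to be removed.

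\subsection{Outline of the proof}

In \S\ref{s:prelim} we write $N(\calU,B)=\frac12\sum_DN_D^*(B)$, where $N_D^*(B)$ counts the points with field of definition $\Q(\sqrt D)$, and we define constants $\tau_D$. In \S\ref{s:peyre} we compute $c_V$ by a change of variables, and in \S\ref{s:sum} we show that
\[
\sum_{|D|\le Y}\tau_D=\tau(V)\log Y+O(1).
\]
The upper bound for $N_D^*(B)$ is proved in \S\ref{s:lattices}. In \S\ref{s:poisson} we prove
\[
N_D^*(B)=\bigl(\tfrac12+o(1)\bigr)\tau_DB+O\bigl(B^{1/2}(\log B)^A\bigr)
\]
uniformly for $|D|\le B$. In \S\ref{s:proof} we sum this up to $B^{1/2}(\log B)^{-A}$ and conclude.

\section*{Notation}

Implied constants may depend on $d$, on the metric and on a small $\epsilon>0$, but never on $D$. We write $\calD$ for the set of squarefree integers other than $1$ and $d$, and
\[
\calD(Y)=\{D\in\calD:|D|\le Y\},\qquad \calD_p=\Z_p\setminus p^2\Z_p.
\]
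For $D\in\calD$ we put $M=L(\sqrt D)$. The largest modulus of a complex conjugate of $\alpha\in M$ is $\|\alpha\|$, and $\Nm$ is the absolute norm of an ideal.

For a number field $F$, we write $H_F$ for the relative Weil height on $F\subseteq\PP^1(F)$ and $\zeta_{F,p}$ for the product of the Euler factors of $\zeta_F$ above $p$. Given a finite set $S$ of places of $\Q$, we put $\zeta_F^S=\prod_{p\notin S}\zeta_{F,p}$ and write $\res\zeta_F^S$ for its residue at $1$. We use Lebesgue measure on $\R$ and give $\Z_p$ volume $1$. Finally, $\Ad$ is the ring of adeles of $\Q$, and $\psi=\prod_v\psi_v$ is the standard character of $\Ad/\Q$.

\section{Preliminaries}\label{s:prelim}

\subsection{Adelic metrics}

The chart $z=1$ of $X$ is an affine plane with coordinates $(x,y)$. Its complement is a pair of conjugate lines defined over $L$, which meet in a rational point. The section $z^2$ of $\omega_X^{-1}\cong\calO(2)$ corresponds to $\partial_x\wedge\partial_y$, and we write $h_v$ for the reciprocal of its $v$-adic norm. The \emph{standard metric}, which gives the height of \cite[Defn.\ 9.4]{BDLPR}, has
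\[
h_v^0(x,y)=\max\{1,|x+y\sqrt d|_v\}^2\max\{1,|x-y\sqrt d|_v\}^2.
\]
For any adelic metric, $\log(h_v/h_v^0)$ extends to a continuous Galois invariant function on $X(\C_v)$, and it vanishes for almost all $v$. We fix a finite set $S$ containing $\infty$, the primes dividing $2d$, and all $v$ with $h_v\ne h_v^0$.

Let $E_v$ be the compositum of the finitely many quadratic extensions of $\Q_v$. Since $X(E_v)$ is compact, we have $h_v\asymp h_v^0$ on $E_v^2$.

\begin{defn}\label{def:kappa}
Give $E_v^2$ the maximum norm. For $0<\delta\le1$, put
\[
\kappa(\delta)=\delta+\max_{v\in S}\,\sup\bigl\{|\log h_v(P)-\log h_v(P')|:P,P'\in E_v^2,\ |P-P'|_v\le\delta\bigr\}.
\]
We call the metric \emph{Lipschitz} if $\kappa(\delta)\ll\delta$.
\end{defn}

The standard metric is Lipschitz, because $\log\max\{1,|\cdot|_v\}$ is a Lipschitz function. For every metric, $\kappa(\delta)\to0$ as $\delta\to0$. Indeed, the translations of $E_v^2$ extend to a continuous action on the compact space $X(E_v)$, on which $\log(h_v/h^0_v)$ is continuous.

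\subsection{Coordinates for quadratic points}

For $D\in\Q_v^\times$ and $a,b\in\Q_v^2$, put
\[
H_{D,v}(a,b)=h_v(a+b\sqrt D)\,h_v(a-b\sqrt D).
\]
Then
\begin{equation}\label{eq:scaling}
H_{D,v}(a,\lambda b)=H_{\lambda^2D,v}(a,b)\qquad(\lambda\in\Q_v^\times).
\end{equation}

Now let $D\in\calD$. We identify $\Q^2$ with $L$ by $(a_1,a_2)\mapsto a_1+a_2\sqrt d$, and $\Q^4$ with $M$ by $(a,b)\mapsto\alpha=a+b\sqrt D$. A point of $X$ with field of definition $\Q(\sqrt D)$ lies in the chart, so it corresponds to an element $\alpha\in M\setminus L$. The pair consisting of this point and its conjugate has height $H_D(\alpha)=\prod_vH_{D,v}(\alpha)$. Hence
\begin{equation}\label{eq:partition}
N(\calU,B)=\frac12\sum_{D\in\calD}N_D^*(B),\qquad N_D^*(B)=\#\{\alpha\in M\setminus L:H_D(\alpha)\le B\}.
\end{equation}
The values of $x\pm y\sqrt d$ at the two points are the four conjugates of $\alpha$. With the normalised absolute values of $M$, this gives
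\begin{equation}\label{eq:weil}
H_{D,v}(\alpha)\asymp\prod_{\fv\mid v}\max\{1,|\alpha|_\fv\}^2\qquad(\alpha\in M\otimes\Q_v),
\end{equation}
with equality for $v\notin S$. In particular $H_D\asymp H_M^2$.

If $\alpha\in\calO_M$, then $4a_1$, $4a_2\sqrt d$, $4b_1\sqrt D$ and $4b_2\sqrt{dD}$ are signed sums of conjugates of $\alpha$, so they are algebraic integers. As $d$ and $D$ are squarefree, it follows that
\begin{equation}\label{eq:order}
\Z^4\subseteq\calO_M\subseteq(4d)^{-1}\Z^4.
\end{equation}
The order $\Z^4$ has discriminant $2^8d^2D^2$, so the discriminant $\Delta_M$ of $M$ is $O(D^2)$.

\subsection{Local integrals}

For $\alpha=a+b\sqrt D$ and $\xi=a'+b'\sqrt D$, put
\begin{equation}\label{eq:pairing}
\langle\xi,\alpha\rangle=\operatorname{Tr}_{L/\Q}(ab'+a'b)=2(a_1b_1'+a_1'b_1)+2d(a_2b_2'+a_2'b_2).
\end{equation}
This pairing depends only on the product $\xi\alpha$. For $p\notin S$, the lattice $\calO_M\otimes\Z_p=\Z_p^4$ is self-dual.

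\begin{lemma}\label{lem:local}
Let $D\in\calD$ and $\frac12<\sigma=\Rea s\le2$.
\begin{enumerate}
\item[(a)] For $p\notin S$ and $\xi\in M$, we have
\[
\int_{\Q_p^4}H_{D,p}(\alpha)^{-s}\psi_p(\langle\xi,\alpha\rangle)\dd\alpha=\zeta_{M,p}(2s)^{-1}\sum_{\fa\ni\xi}\Nm\fa^{1-2s},
\]
where $\fa$ runs over ideals of finite index in $\calO_M\otimes\Z_p$.
\item[(b)] We have
\[
\int_{\Q_p^4}H_{D,p}^{-\sigma}\ll(2\sigma-1)^{-4}\quad(p\in S),\qquad\int_{\R^4}H_{D,\infty}^{-\sigma}\ll|D|^{-1}(2\sigma-1)^{-4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the metric is standard. Then $H_{D,p}(\alpha)$ is the square of the norm of the denominator ideal of $\alpha$. This ideal divides $\fa$ if and only if $\alpha\in\fa^{-1}$, so
\[
H_{D,p}(\alpha)^{-s}=\zeta_{M,p}(2s)^{-1}\sum_\fa\Nm\fa^{-2s}\,\one_{\fa^{-1}}(\alpha).
\]
For $p\notin S$, the lattice $\fa^{-1}$ has volume $\Nm\fa$ and dual $\fa$, which proves (a). For $p\in S$, its volume is $O(\Nm\fa)$ by \eqref{eq:order}, so the integral in (b) is $O(\zeta_{M,p}(2\sigma-1))$.

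At the real place, \eqref{eq:scaling} replaces $D$ by $\sgn D$ and produces the factor $|D|^{-1}$. A fixed linear substitution then gives a product of four integrals $\int_\R\max\{1,|t|\}^{-2\sigma}\dd t$ or of two integrals $\int_\C\max\{1,|t|\}^{-4\sigma}\dd t$. Each of these is $O((2\sigma-1)^{-1})$.
\end{proof}

We define
\begin{equation}\label{eq:tauD}
I_v(D)=\int_{\Q_v^4}H_{D,v}^{-1}\quad(D\in\Q_v^\times),\qquad
\tau_D=\frac{\res\zeta_M^S}{\zeta_M^S(2)}\prod_{v\in S}I_v(D)\quad(D\in\calD).
\end{equation}
By \eqref{eq:scaling} we have $I_v(\lambda^2D)=|\lambda|_v^{-2}I_v(D)$. Thus $I_p$ is locally constant, and $I_\infty(D)=I_\infty(\sgn D)/|D|$. Lemma~\ref{lem:local}(a) gives
\begin{equation}\label{eq:Igood}
I_p(D)=\zeta_{M,p}(1)/\zeta_{M,p}(2)\qquad(p\notin S,\ D\in\calD).
\end{equation}

\subsection{Classical results}\label{ss:quoted}

Besides Poisson summation, we use the following analytic results.
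\begin{enumerate}
\item[(i)] \emph{P\'olya--Vinogradov} \cite[Thm.\ 12.5]{IK}. The sum of a non-principal character modulo $q$ over an interval is $O(q^{1/2}\log q)$.
\item[(ii)] \emph{Convexity} \cite[Thm.\ 4]{Rademacher}. For a quartic field $M$ and $0<\theta\le\frac12$, we have
\[
\zeta_M(s)\ll\theta^{-4}|\Delta_M|^{1/2}(1+|s|)^2\qquad(\Rea s\ge\theta,\ |s-1|\ge\tfrac12).
\]
\item[(iii)] \emph{Schanuel's bound} \cite{Schanuel}. There are $O(T^2)$ elements $a\in L$ with $H_L(a)\le T$.
\item[(iv)] \emph{Flag varieties} \cite{FMT}, \cite[\S\S3 and 6.2]{Peyre}. Consider a flag variety of a quasi-split semisimple group over a number field, with Picard rank $r$ and any adelic metric on its anticanonical bundle. Its number of rational points of relative height at most $B$ is asymptotic to $cB(\log B)^{r-1}$, where $c>0$ is Peyre's constant.
\end{enumerate}
We use (iv) only for Theorem~\ref{thm:main}(b).

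\section{The Peyre constant of the Hilbert scheme}\label{s:peyre}

Peyre's constant is $c_V=\alpha(V)\beta(V)\tau(V)$. The relevant metric on $\omega_V^{-1}$ pulls back to the product metric on $X\times X$ away from the diagonal. We compute in the coordinates
\begin{equation}\label{eq:chart}
\mathbb A^2\times\mathbb A^1\times\mathbb G_m\longrightarrow V,\qquad(a,t,u)\longmapsto\bigl[a+\sqrt u\,(1,t),\ a-\sqrt u\,(1,t)\bigr].
\end{equation}
This is an isomorphism onto the open set of pairs in the chart with distinct $x$-coordinates. In particular $V$ is rational, so $\Br V=\Br\Q$ and the Brauer group imposes no condition on adelic points.

\subsection{The Picard group}

The effective cone of $\Hilb^2(\PP^1\times\PP^1)$ is known, see \cite{LR}. We recall the argument for completeness.

\begin{prop}\label{prop:alpha}
The variety $V$ has Picard rank $2$, and
\[
\alpha(V)=\tfrac18,\qquad\beta(V)=1,\qquad L(s,\Pic\overline V)=\zeta(s)\zeta_L(s).
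\]
\end{prop}

\begin{proof}
The functions $x\pm y\sqrt d$ identify $\overline X$ with $\PP^1\times\PP^1$. For $i=1,2$, let $F_i\subseteq\overline V$ be the divisor of subschemes contained in a fibre of the $i$-th projection, and let $G_i$ be the divisor of those meeting the fibre over $\infty$. By Fogarty \cite{Fogarty}, $\Pic\overline V$ has a basis $G_1,G_2,e$, where $2e$ is the class of the exceptional divisor $E$. As $V\to\Sym^2X$ is crepant, $-K_V=2G_1+2G_2$. The Galois group fixes $e$ and permutes the $G_i$ through $\operatorname{Gal}(L/\Q)$. This gives the rank, the $L$-function and $\beta(V)=\#\mathrm H^1(\Q,\Pic\overline V)=1$.

The squared difference of the $i$-th coordinates of the two points has divisor $2F_i+E-2G_i$, so $F_i=G_i-e$ in $\Pic\overline V$. The connected solvable group $(\mathbb G_a\rtimes\mathbb G_m)^2$ acts on $\overline V$, and it is transitive on the complement of the prime divisors $E,F_1,F_2,G_1,G_2$. By Borel's fixed point theorem, these divisors generate the effective cone. Hence $F_1+F_2$ and $e$ form a basis of $\Pic V$ which generates the effective cone of $V$. Since $-K_V=2(F_1+F_2)+4e$, we get
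\[
\alpha(V)=\int_0^\infty\!\!\int_0^\infty\exp(-2t_1-4t_2)\dd t_1\dd t_2=\tfrac18.\qedhere
\]
\end{proof}

\subsection{The Tamagawa number}

Next we express the local volumes of $V$ as averages over $D$. This is the counterpart, in coordinates, of the decomposition by quadratic algebras in \cite[\S5]{BDLPR}.

\begin{prop}\label{prop:tau}
Put $J_\infty=I_\infty(1)+I_\infty(-1)$ and $J_p=\int_{\calD_p}I_p(D)\dd D$. Then
\[
\tau(V)=\res\zeta_L^S\,\prod_{v\in S}J_v\prod_{p\notin S}\frac{J_p}{\zeta_{L,p}(1)}.
\]
\end{prop}

\begin{proof}
In the coordinates \eqref{eq:chart}, the form $\mathrm dx\wedge\mathrm dy\wedge\mathrm dx'\wedge\mathrm dy'$ on $X\times X$ becomes $\pm2\,\mathrm da_1\wedge\mathrm da_2\wedge\mathrm dt\wedge\mathrm du$. So the local Tamagawa volume of $V(\Q_v)$ is
\[
\omega_v=|2|_v\int_{\Q_v^4}H_{u,v}\bigl(a,(1,t)\bigr)^{-1}\dd a\dd t\dd u.
\]
Let $\Omega\subseteq\Q_v^\times$ be measurable. Substituting $b=\lambda(1,t)$ and then $D=u/\lambda^2$, we find from \eqref{eq:scaling} that
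\[
\int_\Omega I_v(D)\dd D=\int_{\Q_v^4}H_{u,v}\bigl(a,(1,t)\bigr)^{-1}\biggl(\int_{\Q_v^\times}\one_\Omega(u/\lambda^2)\frac{\mathrm d\lambda}{|\lambda|_v}\biggr)\dd a\dd t\dd u.
\]
For $\Omega=\calD_p$, exactly one valuation of $\lambda$ is allowed, so the inner integral is $1-1/p$. For $v=\infty$ and $\Omega=\{1\le|D|\le2\}$, the inner integral is $\log2$ and the left side is $J_\infty\log2$. Therefore
\[
|2|_pJ_p=(1-1/p)\,\omega_p,\qquad|2|_\infty J_\infty=\omega_\infty.
\]
By the definition of $\tau(V)$ and Proposition~\ref{prop:alpha},
\[
\tau(V)=\res\zeta^S\,\res\zeta_L^S\,\prod_{v\in S}\omega_v\prod_{p\notin S}\frac{(1-1/p)\,\omega_p}{\zeta_{L,p}(1)}.
\]
Now use $\res\zeta^S=\prod_{p\in S}(1-1/p)$ and $\prod_v|2|_v=1$.
\end{proof}

\section{Sums over quadratic fields}\label{s:sum}

The purpose of this section is to prove two mean value estimates.

\begin{prop}\label{prop:means}
Let $Y\ge2$.
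\begin{enumerate}
\item[(a)] We have $\sum_{D\in\calD(Y)}\tau_D=\tau(V)\log Y+O(1)$.
\item[(b)] For $1\le T\le Y^{3/2}$, we have $\sum_{D\in\calD(Y)}\#\{0\ne\fa\subseteq\calO_M:\Nm\fa\le T\}\ll TY$.
\end{enumerate}
\end{prop}

Both follow from one character sum. For $n\ge1$ coprime to the primes in $S$, put
\[
\rho(n)=\prod_{p\notin S}\int_{\calD_p}\leg Dp^{\ord_pn}\dd D,
\]
where $0^0=1$. Then $0\le\rho(n)\le1$, and $\rho(n)=0$ unless $n$ is a square.

\begin{lemma}\label{lem:char}
For each $p\in S$, fix a locally constant function $f_p$ on $\Z_p$ supported on $\calD_p$, and put $f=\prod_{p\in S}f_p$. For $n$ as above and either sign,
\[
\sum_{\substack{0<\pm D\le Y\\D\text{ squarefree}}}f(D)\leg Dn=Y\rho(n)\prod_{p\in S}\int_{\Z_p}f_p+O_f\bigl(Y^{1/2}n^{1/4+\epsilon}\bigr).
\]
\end{lemma}

\begin{proof}
On the support of $f$, squarefreeness is detected by $\sum_{k^2\mid D}\mu(k)$, where $k$ is coprime to the primes in $S$. Let $m_k$ be the mean value of the periodic function $\one_{k^2\mid D}f(D)(\frac Dn)$. We claim that its sum over $0<\pm D\le Y$ is
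\[
m_kY+O\bigl(\min\{Y/k^2,\,n^{1/2+\epsilon}\}\bigr).
\]
The first bound is trivial. For the second, write $D=\pm k^2l$ and split $l$ into classes modulo the period of $f$, which is fixed and coprime to $n$. Then apply P\'olya--Vinogradov if $n$ is not a square, and M\"obius inversion if it is.

The errors sum over $k$ to $O(Y^{1/2}n^{1/4+\epsilon})$. By the Chinese remainder theorem, $\sum_k\mu(k)m_k=\rho(n)\prod_{p\in S}\int f_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:means}]
Let $r(n)$ and $c(n)$ be the Dirichlet coefficients of $\zeta_L^S(s)$ and $\zeta_L^S(s)/\zeta_L^S(s+1)$. Both are multiplicative and $O(n^\epsilon)$. Since $M$ is biquadratic,
\begin{equation}\label{eq:factor}
\zeta_M^S(s)=\zeta_L^S(s)\Lambda_D(s),\qquad\Lambda_D(s)=\sum_nr(n)\leg Dnn^{-s}.
\end{equation}
Here $\Lambda_D$ is the product of the $L$-series of $(\frac D\cdot)$ and $(\frac{dD}\cdot)$, restricted to integers coprime to the primes in $S$. These characters have modulus $O(|D|)$, and they are non-principal because $D\ne1,d$.

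(a) P\'olya--Vinogradov and the hyperbola method give $\sum_{n\le t}r(n)(\frac Dn)\ll t^{1/2}|D|^{1/2+\epsilon}$. The same bound holds with $c$ in place of $r$, because the Dirichlet series of $1/\zeta_L^S(s+1)$ converges absolutely at $s=\frac12$. By partial summation,
\[
\frac{\Lambda_D(1)}{\Lambda_D(2)}=\sum_{n\le Y^{4/3}}\frac{c(n)}n\leg Dn+O(Y^{-1/6+\epsilon})\qquad(D\in\calD(Y)).
\]
Take $f_p=I_p\one_{\calD_p}$, so that \eqref{eq:tauD} reads
\[
|D|\,\tau_D=I_\infty(\sgn D)\,\frac{\res\zeta_L^S}{\zeta_L^S(2)}\,f(D)\,\frac{\Lambda_D(1)}{\Lambda_D(2)}.
\]
We insert the truncated series and apply Lemma~\ref{lem:char} for each sign and each $n$. The values $D=1,d$ contribute $O(Y^\epsilon)$ to the truncated sum, and the errors from the lemma total $O(Y^{1/2+1/3+\epsilon})$. As $\rho$ is supported on squares, completing the sum over $n$ costs $O(Y^{1/3+\epsilon})$. Thus
\[
\sum_{D\in\calD(Y)}|D|\,\tau_D=Y\,\frac{\res\zeta_L^S}{\zeta_L^S(2)}\prod_{v\in S}J_v\sum_n\frac{c(n)\rho(n)}n+O(Y^{5/6+\epsilon}).
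\]
The series converges absolutely. By \eqref{eq:Igood} and \eqref{eq:factor}, its Euler factor at $p\notin S$ is
\[
\int_{\calD_p}\sum_{j\ge0}\frac{c(p^j)}{p^j}\leg Dp^j\dd D=\frac{\zeta_{L,p}(2)}{\zeta_{L,p}(1)}\int_{\calD_p}I_p(D)\dd D.
\]
So the main term is $\tau(V)Y$ by Proposition~\ref{prop:tau}. Partial summation gives (a).

(b) First count only the ideals coprime to the primes in $S$. By \eqref{eq:factor}, their number is $\sum_{mn\le T}r(m)r(n)(\frac Dn)$. Sum this over $D\in\calD(Y)$ using Lemma~\ref{lem:char} with $f_p=\one_{\calD_p}$; its error term absorbs the values $D=1,d$. Since $\sum_{m\le t}r(m)\ll t$, the result is
\[
\ll T\sum_{n\le T}\frac{r(n)}n\bigl(Y\rho(n)+Y^{1/2}n^{1/4+\epsilon}\bigr)\ll T\bigl(Y+Y^{1/2}T^{1/4+2\epsilon}\bigr)\ll TY.
\]
A general ideal is the product of such an ideal and one supported above $S$. The number of the latter with norm $l$ is at most the $l$-th Dirichlet coefficient of $\prod_{p\in S}(1-p^{-s})^{-4}$. Applying the last bound with $T/l$ in place of $T$ and summing over $l$ therefore costs only a constant factor.
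\end{proof}

\section{Lattice points in ideals}\label{s:lattices}

Let $\fc$ be a fractional ideal of $L$. Every non-zero $a\in\fc$ has $\|a\|^2\ge\Nm\fc$. Packing disjoint balls in the plane $L\otimes\R$ shows that, for $a_0\in L$ and $R>0$,
\begin{equation}\label{eq:packing}
\#\{a\in a_0+\fc:\|a\|\le R\}\ll1+\frac{R^2}{\Nm\fc},\qquad\#\{a\in\fc:0<\|a\|\le R\}\ll\frac{R^2}{\Nm\fc}.
\end{equation}
This is all the geometry of numbers that we need. We apply it to the two coordinates of $\alpha=a+b\sqrt D$, which satisfy
\begin{equation}\label{eq:norms}
\tfrac12\|\alpha\|\le\max\{\|a\|,|D|^{1/2}\|b\|\}\le\|\alpha\|.
\end{equation}

\subsection{Fields of large discriminant}

\begin{prop}\label{prop:upper}
There is a constant $C$ such that, for all $D\in\calD$ and $B\ge1$,
\[
N_D^*(B)\ll\frac{B^{1/2}}{|D|}\,\#\{0\neq\fa\subseteq\calO_M:\Nm\fa\le CB^{1/2}\}.
\]
Moreover, $N_D^*(B)=0$ unless $|D|\ll B^{1/2}$.
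\end{prop}

\begin{proof}
Let $\alpha$ be counted by $N_D^*(B)$. One of the five integers $j=0,\dots,4$ is at distance at least $\frac12$ from all four conjugates of $\alpha$. Then $\beta=(\alpha-j)^{-1}$ lies in $M\setminus L$ and satisfies
\[
\|\beta\|\le2,\qquad H_M(\beta)\le5^4H_M(\alpha)\le CB^{1/2},
\]
by \eqref{eq:weil}. Each $\beta$ arises from at most five $\alpha$. The denominator ideal $\fa$ of $\beta$ has $\Nm\fa\le H_M(\beta)$. Both assertions therefore follow if we show, for every non-zero integral ideal $\fa$, that
\begin{equation}\label{eq:pure}
\#\{\beta\in\fa^{-1}\setminus L:\|\beta\|\le2\}\ll\Nm\fa/|D|.
\end{equation}

Put $\fc_1=\fa^{-1}\cap L$, and let $\fc_2$ be the image of $\fa^{-1}$ under $a+b\sqrt D\mapsto b$. These are fractional ideals of $L$, and $\Nm\fc_1\le1$ since $1\in\fc_1$. The covolume of $\fa^{-1}$ in $\R^4$ is the product of the covolumes of $\fc_1$ and $\fc_2$ in $\R^2$. By \eqref{eq:order}, this gives $\Nm\fc_1\Nm\fc_2\asymp1/\Nm\fa$.

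In \eqref{eq:pure} the coordinate $b\in\fc_2$ is non-zero. By \eqref{eq:packing} and \eqref{eq:norms}, it takes $O(1/(|D|\Nm\fc_2))$ values. Given $b$, the coordinate $a$ lies in a coset of $\fc_1$ and takes $O(1/\Nm\fc_1)$ values. The product of these bounds is $O(\Nm\fa/|D|)$.
\end{proof}

\subsection{A divisor sum}

For non-zero $\eta\in\calO_M$, let $\nu(\eta)$ be the number of ideals of $\calO_M$ which contain $\eta$.

\begin{lemma}\label{lem:divisor}
For $D\in\calD$ and $R\ge|D|^{1/2}$, we have
\[
\sum_{\substack{\eta\in\calO_M\\0<\|\eta\|\le R}}\nu(\eta)\ll\frac{R^4}{|D|}(\log2R)^{16}.
\]
\end{lemma}

\begin{proof}
The ideal $(\eta)$ has norm at most $R^4$, so at least half of its divisors $\fa$ have $\Nm\fa\le R^2$. Fix such an $\fa$, and let $n$ be the norm of the ideal $\fa\cap L$ of $\calO_L$. Then $n\le\Nm\fa\le R^2$.

We count the $\eta=a+b\sqrt D\in\fa$ with $\|\eta\|\le R$. By \eqref{eq:order}, \eqref{eq:packing} and \eqref{eq:norms}, there are $O(R^2/|D|)$ choices for $b$. Given $b$, the coordinate $a$ lies in a coset of $\fa\cap L$, which leaves $O(R^2/n)$ choices.

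Since $n\in\fa$, each $n$ arises from at most $\nu(n)\le\sigma_0(n)^4$ ideals, where $\sigma_0$ is the usual divisor function. The lemma follows from $\sum_{n\le R^2}\sigma_0(n)^4/n\ll(\log2R)^{16}$.
\end{proof}

\section{The contribution from a single field}\label{s:poisson}

\begin{theorem}\label{thm:uniform}
There is a constant $A>0$ such that, for all large $B$ and all $D\in\calD(B)$,
\[
N_D^*(B)=\tfrac12\tau_DB\Bigl(1+O\bigl(\kappa(1/\log B)\bigr)\Bigr)+O\bigl(B^{1/2}(\log B)^A\bigr).
\]
\end{theorem}

Throughout this section, $\delta=1/\log B\le\frac14$ and $D\in\calD(B)$. We write $f\lesssim g$ if $f\ll(\log B)^{O(1)}g$.

\subsection{Smoothing the height}

We replace $H_{D,v}$ by functions $\widetilde H_v$, with $\widetilde H_p=H_{D,p}$ for $p\notin S$.

For $p\in S$, let $q_p$ be the least power of $p$ which is at least $1/\delta$. Define $\log\widetilde H_p$ by averaging $\log H_{D,p}$ over the cosets of $q_p\Z_p^4$.

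At the real place, fix a smooth function $\phi\ge0$ of integral $1$ supported on $[-\frac12,\frac12]^4$. Let $\ell$ be the convolution of $\log H_{\sgn D,\infty}$ with $\delta^{-4}\phi(\cdot/\delta)$, and put $\log\widetilde H_\infty(a,b)=\ell(a,|D|^{1/2}b)$. The derivatives of $\phi$ have integral zero, and $\log H_{\pm1,\infty}$ varies by $O(1)$ on boxes of side $\delta$. Hence the derivatives of $\ell$ of order $j\ge1$ are $O_j(\delta^{-j})$.

By Definition~\ref{def:kappa} and \eqref{eq:scaling},
\begin{equation}\label{eq:close}
|\log\widetilde H_v-\log H_{D,v}|\le2\kappa(\delta)\qquad(v\in S).
\end{equation}
Put $\widetilde H=\prod_v\widetilde H_v$ and $Z(s)=\sum_{\alpha\in M}\widetilde H(\alpha)^{-s}$.

\subsection{The height zeta function}

\begin{prop}\label{prop:zeta}
The series $Z(s)$ converges absolutely for $\Rea s>1$ and continues meromorphically to the strip $\frac12+\delta\le\Rea s\le2$. Its only pole there is a simple pole at $s=1$, with residue $\frac12\tau_D(1+O(\kappa(\delta)))$. In the strip we have $Z(s)\lesssim|s|^5$ whenever $|s-1|\ge\frac14$.
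\end{prop}

\begin{proof}
For $\xi\in M$, put
\[
\widehat H_v(s,\xi)=\int_{\Q_v^4}\widetilde H_v(\alpha)^{-s}\psi_v(\langle\xi,\alpha\rangle)\dd\alpha.
\]
By Lemma~\ref{lem:local} and \eqref{eq:close}, this is holomorphic for $\Rea s>\frac12$. For $\Rea s>1$, the function $\widetilde H^{-s}$ is integrable on $\Ad^4$, with Fourier transform $\widehat H(s,\xi)=\prod_v\widehat H_v(s,\xi)$. We continue each $\widehat H(s,\xi)$ to the strip and bound it there.

\emph{The places in $S$.} Lemma~\ref{lem:local}(b) gives $\widehat H_p(s,\xi)\lesssim1$ for $p\in S$. At the real place we use the variables $(a,|D|^{1/2}b)$. By \eqref{eq:pairing} and \eqref{eq:norms}, the phase is then a linear form of size $\asymp\|\xi\|/|D|^{1/2}$. The derivatives of $\exp(-s\ell)$ of order at most $5$ are $\lesssim|s|^5|\exp(-s\ell)|$. Integrating by parts five times when $\|\xi\|>|D|^{1/2}$, and using Lemma~\ref{lem:local}(b), we obtain
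\begin{equation}\label{eq:decay}
\widehat H_\infty(s,\xi)\lesssim\frac{|s|^5}{|D|}\Bigl(1+\frac{\|\xi\|}{|D|^{1/2}}\Bigr)^{-5}.
\end{equation}

\emph{The non-zero frequencies.} Put $Q=2|d|\prod_{p\in S}q_p$, so that $Q\lesssim1$. The function $\widetilde H_p$ is invariant under translation by $q_p\Z_p^4$ for $p\in S$, and by $\Z_p^4$ for $p\notin S$. By \eqref{eq:pairing}, $\widehat H(s,\xi)$ therefore vanishes unless $Q\xi\in\Z^4\subseteq\calO_M$. For such $\xi\ne0$, Lemma~\ref{lem:local}(a) gives
\[
\prod_{p\notin S}\widehat H_p(s,\xi)=\zeta_M^S(2s)^{-1}\sum_{\fa}\Nm\fa^{1-2s},
\]
where $\fa$ runs over the divisors of $(Q\xi)$ coprime to the primes in $S$. The right side is holomorphic in the strip, and its modulus is at most $\zeta(1+2\delta)^4\nu(Q\xi)\lesssim\nu(Q\xi)$. We now use \eqref{eq:decay}, and Lemma~\ref{lem:divisor} with $R=2^jQ|D|^{1/2}$, to get
\begin{equation}\label{eq:nonzero}
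\sum_{\xi\ne0}|\widehat H(s,\xi)|\lesssim\frac{|s|^5}{|D|}\sum_{j\ge0}2^{-5j}\cdot2^{4j}Q^4|D|\,(j+\log B)^{16}\lesssim|s|^5.
\end{equation}
The convergence is locally uniform in $s$.

\emph{The zero frequency.} By Lemma~\ref{lem:local}(a),
\[
\widehat H(s,0)=\frac{\zeta_M^S(2s-1)}{\zeta_M^S(2s)}\prod_{v\in S}\widehat H_v(s,0).
\]
Its only pole in the strip is at $s=1$, and the residue is as stated by \eqref{eq:tauD} and \eqref{eq:close}. The product over $S$ is $\lesssim1/|D|$ by Lemma~\ref{lem:local}(b), and $\zeta^S_M(2s)^{-1}\lesssim1$. For $|s-1|\ge\frac14$, the convexity bound with $\theta=2\delta$ gives $\zeta_M^S(2s-1)\lesssim|D||s|^2$. So $\widehat H(s,0)\lesssim|s|^2$ there.

\emph{Poisson summation.} Let $1<\Rea s\le2$. By \eqref{eq:weil} and \eqref{eq:close}, we have $\widetilde H(\alpha+\beta)\asymp\widetilde H(\alpha)$ for $\beta$ in any fixed compact subset of $\Ad^4$, with constants that may here depend on $D$. As $\widetilde H^{-s}$ is continuous and integrable, its periodisation over $M$ converges absolutely and uniformly. Together with \eqref{eq:nonzero}, this verifies the hypotheses of the Poisson formula \cite[Lem.\ 4.2.4]{Tate}. Since $\Ad^4/\Q^4$ has volume $1$, the formula reads
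\[
Z(s)=\sum_{\xi\in M}\widehat H(s,\xi),
\]
and the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}

Choose a smooth function $W\colon[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$, vanishes on $[1+\delta,\infty)$, and satisfies $W^{(j)}\ll_j\delta^{-j}$. Its Mellin transform $W^*$ is holomorphic for $\Rea s>0$, and $W^*(1)=1+O(\delta)$. Integration by parts gives $W^*(s)\lesssim|s|^{-7}$ in the strip of Proposition~\ref{prop:zeta}. For $B'\asymp B$, we apply Mellin inversion and move the contour to $\Rea s=\frac12+\delta$. Since $B^\delta\ll1$, this gives
\begin{align*}
\sum_{\alpha\in M}W\bigl(\widetilde H(\alpha)/B'\bigr)&=\frac1{2\pi i}\int_{(2)}Z(s)W^*(s)(B')^s\dd s\\
&=\tfrac12\tau_DB'\bigl(1+O(\kappa(\delta))\bigr)+O\bigl(B^{1/2}(\log B)^A\bigr).
\end{align*}
By \eqref{eq:close}, the number of $\alpha\in M$ with $H_D(\alpha)\le B$ lies between two such sums, both with $B'=B(1+O(\kappa(\delta)))$.

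It remains to remove the elements $\alpha\in L$. They satisfy $H_D(\alpha)\asymp H_L(\alpha)^4$, so by Schanuel's bound only $O(B^{1/2})$ of them were counted.\qed

\section{Proof of the main theorem}\label{s:proof}

\subsection{The cothin set}

Put $Y_0=B^{1/2}(\log B)^{-A}$ and $\delta=1/\log B$. Theorem~\ref{thm:uniform} and Proposition~\ref{prop:means}(a) give
\[
\sum_{D\in\calD(Y_0)}N_D^*(B)=\tfrac12B\bigl(\tau(V)\log Y_0+O(1)\bigr)\bigl(1+O(\kappa(\delta))\bigr)+O(B).
\]
By Proposition~\ref{prop:upper}, the other $D$ with $N_D^*(B)\ne0$ lie in $O(\log\log B)$ ranges $Y/2<|D|\le Y$ with $Y_0\le Y\ll B^{1/2}$. For large $B$ we have $CB^{1/2}\le Y^{3/2}$ in each of them. By Propositions~\ref{prop:upper} and~\ref{prop:means}(b), each range contributes
\[
\ll\frac{B^{1/2}}Y\cdot B^{1/2}Y=B.
\]
Since $\log Y_0=\frac12\log B-A\log\log B$, we conclude from \eqref{eq:partition} that
\[
N(\calU,B)=\tfrac18\tau(V)B\log B+O\bigl(B\log\log B+\kappa(\delta)B\log B\bigr).
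\]
The leading constant is $c_V$ by Proposition~\ref{prop:alpha}. We have $\kappa(\delta)=o(1)$ for every metric, and $\kappa(\delta)\log B\ll1$ for a Lipschitz metric. This proves Theorem~\ref{thm:main}(a).

\subsection{The thin set}

The set $\calZ$ is the union of the images of $X(\Q)^2$ and $X(L)$. Away from the diagonal, both maps are two-to-one and their images are disjoint. The diagonal contributes $O(B^{1/2})$ by Schanuel's bound. The height on $\Sym^2X$ pulls back to the product height on $X\times X$, and to the relative anticanonical height on $X_L$.

Now $X_L\cong\PP^1_L\times\PP^1_L$ is the flag variety of $\mathrm{SL}_2\times\mathrm{SL}_2$ over $L$. Conjugation exchanges the two rulings, so $X\cong\Res_{L/\Q}\PP^1_L$, and $X\times X$ is the flag variety of $\Res_{L/\Q}(\mathrm{SL}_2\times\mathrm{SL}_2)$. For both varieties, the Picard group has a basis of two classes which generate the effective cone, and the anticanonical class is twice their sum. The geometric Picard groups are permutation modules. So $\alpha=\frac14$ and $\beta=1$ in both cases. Also $\tau(X\times X)=\tau(X)^2$, as the local measures and convergence factors are products. By \S\ref{ss:quoted}(iv),
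\[
N(\calZ,B)\sim\tfrac12\bigl(\tfrac14\tau(X)^2+\tfrac14\tau(X_L)\bigr)B\log B.
\]
This proves Theorem~\ref{thm:main}(b).\qed

\begin{thebibliography}{99}

\bibitem{BDLPR}
F.~Balestrieri, K.~Destagnol, J.~Lyczak, J.~Park and N.~Rome, \emph{Counting quadratic points on Fano varieties}, arXiv:2505.17940 (2025).

\bibitem{CLT}
A.~Chambert-Loir and Yu.~Tschinkel, \emph{On the distribution of points of bounded height on equivariant compactifications of vector groups}, Invent. Math. \textbf{148} (2002), 421--452.

\bibitem{DSW}
R.~Dietmann, S.~Shankar and M.~Widmer, \emph{Quadratic integral points of bounded height}, arXiv:2612.29321 (2026).

\bibitem{Fogarty}
J.~Fogarty, \emph{Algebraic families on an algebraic surface II. The Picard scheme of the punctual Hilbert scheme}, Amer. J. Math. \textbf{95} (1973), 660--687.

\bibitem{FMT}
J.~Franke, Yu.~I.~Manin and Yu.~Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. \textbf{95} (1989), 421--435.

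\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{LR}
C.~Le Rudulier, \emph{Points alg\'ebriques de hauteur born\'ee sur une surface}, Bull. Soc. Math. France \textbf{147} (2019), 705--748.

\bibitem{Peyre}
E.~Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. \textbf{79} (1995), 101--218.

\bibitem{Rademacher}
H.~Rademacher, \emph{On the Phragm\'en--Lindel\"of theorem and some applications}, Math. Z. \textbf{72} (1959), 192--204.

\bibitem{Schanuel}
S.~H.~Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France \textbf{107} (1979), 433--449.

\bibitem{Schmidt}
W.~M.~Schmidt, \emph{Northcott's theorem on heights II. The quadratic case}, Acta Arith. \textbf{70} (1995), 343--375.

\bibitem{TTT}
R.~Takloo-Bighash, S.~Tanimoto and Yu.~Tschinkel, \emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, arXiv:2612.37749 (2026).

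\bibitem{Tate}
J.~Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in Algebraic number theory (J.~W.~S.~Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, 305--347.

\bibitem{Widmer}
M.~Widmer, \emph{Counting primitive points of bounded height}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4793--4829.

\end{thebibliography}

\end{document}
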